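\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{prop}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Mahalanobis matching within propensity calipers in large samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the large sample behavior of Mahalanobis matching, with replacement, within calipers on an estimated propensity score. The score, the metric and the caliper width may all be fitted to the sample being matched. With $d$ covariates, $M$ matches per treated unit and width $\delta_n$, the bias away from the boundary of the support has order $r_n^2$, where $r_n=\max\{(M/n)^{1/d},[M/(n\delta_n)]^{1/(d-1)}\}$. This order is negligible for root-$n$ inference exactly when $d\le3$ and $\delta_n/M\gg n^{(d-5)/4}$. For $d\ge5$ no width secures root-$n$ consistency, even with a correct propensity model. A simple pruning rule repairs the method: keep a pair only if it would also have been formed had its members exchanged treatments. With calipers about as wide as the score's standard error, the remaining pairs give a root-$n$, asymptotically Normal estimate of the effect on the matched treated. This holds in every fixed dimension, for outcome regressions of any H\"older exponent, and no outcome model is fitted. As $M$ grows the discarded fraction vanishes, and under a constant effect the variance tends to Hahn's bound.
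\end{abstract}

\section{Introduction}

An investigator who matches on covariates obtains pairs that resemble one another in many respects, though imperfectly in each. One who matches on the propensity score obtains groups that are comparable, although the members of a pair may have little in common. \citet{RR85} proposed to get both benefits at once. Their method admits as candidates only those controls that fall within a caliper on the estimated score, and among these takes the nearest in Mahalanobis distance. The combination was studied further by \citet{GR93} and \citet{RT00}, and it has become a standard recommendation \citep{Stuart10}.

Each ingredient has its own limit theory. Nearest neighbor matching on $d$ continuous covariates has a bias of order $n^{-2/d}$ when the treated lie in the interior of the controls' support \citep{AI06}. The usual remedy is to fit an outcome regression \citep{AI11,LDH23}. Matching on an estimated propensity score alone is root-$n$ consistent whatever the dimension \citep{AI16,HH24,KPV23}, but its variance includes the outcome variation that the covariates explain and the score does not. For the combination there are simulations, along with the moment results of \citet{RT92} for affinely invariant methods and ellipsoidal covariates. I know of no result giving its rate of convergence or its limit law. In particular, it has been unclear whether the caliper passes on to the combined method the dimension-free rate of propensity matching.

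Section~\ref{sec:ordinary} shows that it does not. Within a thin caliper, treated units and controls have nearly the same covariate distribution. The nearest control, however, is more likely to lie on the side of the treated unit where that distribution is denser. Choosing it brings back a bias proportional to the squared matching distance. A narrower caliper leaves fewer candidates, lengthens the matches and makes this bias larger.

Section~\ref{sec:reciprocal} shows that the bias can be removed by discarding some of the pairs. Call a pair reciprocal if it would still be a pair after its two members exchanged treatments. The expected contribution of such a pair is proportional to the \emph{product} of its discrepancy on the propensity score and its discrepancy on the outcome regression. The caliper controls the first factor and the Mahalanobis metric controls the second. \citet{Hansen23} bounds discrepancies on the true index by the caliper width plus an index estimation error, and sets the width at the resolution of the estimate. At such a width the first factor is $n^{-1/2}$ up to logarithms. Any polynomial decay of the second factor, however slow, then suffices.

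Reciprocal neighbors are a classical topic in geometric probability \citep{Pickard82}. That a match may change when treatments are permuted within pairs has been emphasized by \citet{PH24}; see \citet{GR23} and \citet{Jin26} for inference after inexact matching. New here are the bias expansion for all caliper widths, the resulting thresholds, and the limit theory for reciprocal pairs within estimated calipers. The results concern matching with replacement, bounded covariates and fixed $d$. When effects vary, the root-$n$ statements concern the average effect on the matched treated units, and no such rate is claimed for the population average. Proofs are in the appendices.

\section{Context}\label{sec:context}

\subsection{Data and estimated index}

Let $(X_i,Z_i,Y_i)$, $i\le n$, be independent and identically distributed, with $X_i\in\Re^d$, $d\ge2$, and $Z_i\in\{0,1\}$. Write $e(x)=\PP(Z=1\mid X=x)$, $\mu_z(x)=\EE(Y\mid X=x,Z=z)$ and $n_1=\sum_iZ_i$. Under strong ignorability \citep{RR83}, $\mu_1-\mu_0$ is the conditional average treatment effect. The effect on the treated is then $\tau=\EE[(\mu_1-\mu_0)(X)\mid Z=1]$.

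Matching uses a coefficient estimate $\hat\beta$, a caliper width $\hat\delta$, and a distance $\|v\|_{\hat A}=(v'\hat Av)^{1/2}$, where $\hat A$ is typically an inverse sample covariance. The following are assumed throughout.

\begin{enumerate}
\renewcommand{\labelenumi}{A\arabic{enumi}.}
\item $X$ has a density $f$ on a compact convex set $\cX$. In the interior of $\cX$, $f$ is positive and continuously differentiable.
\item $\operatorname{logit}e(x)=\beta_0+\beta'x$, with $\beta\ne0$.
\item $\mu_0$ and $\mu_1$ are bounded. Given $(X,Z)$, the error $\epsilon=Y-\mu_Z(X)$ has bounded fourth moment, and its variance $\sigma_Z^2(X)$ is bounded away from 0.
\item $\hat A$, $\hat\beta$ and $\hat\delta$ are functions of $(X_i,Z_i:i\le n)$. In probability, $\hat A$ has a constant positive definite limit, $\hat\beta\to\beta$ and $\hat\delta/\delta_n\to1$. Here $\delta_n$ is nonrandom and $\delta_n\ge n^{\gamma-1}$ for some $\gamma>0$.
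\item The number of matches $M=M_n$ satisfies $1\le M\le\log n$.
\end{enumerate}

A linear change of coordinates makes the limit of $\hat A$ the identity, and we use those coordinates. Put $f_1=ef$, $f_0=(1-e)f$, $u=\beta/|\beta|$ and $h_n=\delta_n/|\beta|$. The typical length of a match will be
\begin{equation}\label{eq:r}
r_n=\max\Big\{\Big(\frac Mn\Big)^{1/d},\ \Big(\frac M{n\delta_n}\Big)^{1/(d-1)}\Big\},
\end{equation}
the solution of $nr^{d-1}\min(r,\delta_n)=M$. By A4 and A5, $r_n$ is bounded by a negative power of $n$.

\subsection{Ordinary and reciprocal pairs}

Distinct units $i$ and $j$ are \emph{neighbors} if $|\hat\beta'(X_i-X_j)|\le\hat\delta$. Each unit lists its neighbors, treated and untreated alike, in order of increasing distance from itself. Ties are broken by subscript. Let $C_{ij}$ be the number of controls that precede $j$ on $i$'s list.

Neighbors $(i,j)$ form an \emph{ordinary pair} if $Z_i=1$, $Z_j=0$ and $C_{ij}<M$. Thus each treated unit is paired with its $M$ nearest controls within the caliper, or with all of them if there are fewer. An ordinary pair is \emph{reciprocal} if also $C_{ji}<M$.

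For a set $\cP$ of $m$ pairs, let $K_l$ be the number that contain unit $l$, and define
\begin{align*}
\hat\tau&=\frac1m\sum_{(i,j)\in\cP}(Y_i-Y_j),&
\tau_\cP&=\frac1m\sum_{(i,j)\in\cP}(\mu_1-\mu_0)(X_i),\\
B&=\frac1m\sum_{(i,j)\in\cP}\Delta_{ij},&
s^2&=\frac1{m^2}\sum_lK_l^2\sigma^2_{Z_l}(X_l),
\end{align*}
where $\Delta_{ij}=\mu_0(X_i)-\mu_0(X_j)$. Given all covariates and treatments, $\hat\tau-\tau_\cP$ has mean $B$ and variance $s^2$.

Say that $\cP$ has \emph{regular noise} if two things hold. First, there are constants $0<c<C$ with $\PP(c\le n^{1/2}s\le C)\to1$. Second, the conditional law of $(\hat\tau-\tau_\cP-B)/s$ tends in probability to $\mathrm N(0,1)$. Both kinds of pair will have regular noise. They differ in $B$.

\section{Nearest neighbors within calipers}\label{sec:ordinary}

\subsection{The displacement of a matched control}

Near an interior point $x$, the controls resemble a Poisson process of intensity $nf_0(x)$. Let $V_n(t)$ be the volume of $\{w:|w|\le t,\ |u'w|\le h_n\}$, and let $H_M(y)=\PP[\mathrm{Poisson}(y)<M]$. In the Poisson approximation, the displacement $W$ from $x$ to a randomly chosen one of its $M$ matches has density
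\begin{equation}\label{eq:W}
\frac{nf_0(x)}M\,H_M\big[nf_0(x)V_n(|w|)\big],\qquad |u'w|\le h_n.
\end{equation}
Define
\[
\Omega_n(x)=\EE WW',\qquad
Q(x)=\tfrac12\nabla^2\mu_0(x)+\nabla\mu_0(x)\,[\nabla\log f_0(x)]'.
\]
The matrix $\Omega_n$ has order $r_n^2$. The first term of $Q$ reflects curvature of the outcome regression. The second reflects the drift of matched controls toward regions of higher density.

\begin{prop}\label{prop:bias}
Let $\mu_0$ be twice continuously differentiable in the interior of $\cX$. Let $\cK$ be a compact subset of that interior with positive volume, and let $\cP$ consist of the ordinary pairs with $X_i\in\cK$. Then $\cP$ has regular noise and
\[
B=-b_n+o_P(r_n^2+n^{-1/2}),
\]
where
\[
b_n=\EE\big\{\tr[\Omega_n(X)Q(X)]\mid Z=1,\ X\in\cK\big\}=O(r_n^2).
\]
If $\mu_0$ is constant outside a compact subset of the interior, the same conclusions hold with $\cK=\cX$.
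\end{prop}

A caliper of fixed width, such as a set fraction of the score's standard deviation, leaves the order of the bias where \citet{AI06} found it for fixed $M$ and no caliper. The order changes only when $\delta_n$ falls below $(M/n)^{1/d}$, and then it increases.

\subsection{No width removes the bias}\label{sec:example}

One might hope that the balancing property of the score makes $b_n$ cancel when all treated units are used. Choose axes with $u$ as the first. Then $\Omega_n=\operatorname{diag}(\omega_1,\omega,\ldots,\omega)$, where $\omega_1$ and $\omega$ depend on $x$ only through $f_0(x)$. By A2, $\partial_a\log f_1=\partial_a\log f_0=\partial_a\log f$ for $a\ge2$. If $\mu_0$ has compact support in the interior, integration by parts gives the contribution of axis $a\ge2$ to $\PP(Z=1)b_n$ as
\begin{equation}\label{eq:parts}
\int f_1\omega\big(\tfrac12\partial_a^2\mu_0+\partial_a\mu_0\,\partial_a\log f_0\big)
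=\frac12\int f_1\Big(\omega-f_0\frac{d\omega}{df_0}\Big)\partial_a\mu_0\,\partial_a\log f .
\end{equation}
Denser controls give shorter matches, so $d\omega/df_0\le0$ and the weight on the right is positive. Outcomes that rise and fall with the covariate density, within levels of the score, therefore produce bias at every width.

\begin{prop}\label{prop:example}
For every $d\ge2$ there is a law satisfying A1--A3, with $\mu_1=\mu_0$, that has the following property. Let $\hat A$ be the inverse sample covariance and let $\cP$ consist of all ordinary pairs. Then Proposition~\ref{prop:bias} applies with $\cK=\cX$, and $b_n\ge cr_n^2$ for a constant $c>0$, whatever the sequences $\delta_n$ and $M_n$ in A4 and A5.
\end{prop}

\begin{corollary}
Under the conditions of Proposition~\ref{prop:bias}, $(\hat\tau-\tau_\cP)/s$ tends in distribution to $\mathrm N(0,1)$ if
\begin{equation}\label{eq:threshold}
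d\le3\quad\text{and}\quad n^{(5-d)/4}\,\delta_n/M\to\infty .
\end{equation}
For the law of Proposition~\ref{prop:example} it does so only if \eqref{eq:threshold} holds. For that law and $d\ge5$, $n^{1/2}|\hat\tau-\tau|\to\infty$ in probability at every width.
\end{corollary}

Condition \eqref{eq:threshold} is just $r_n^2=o(n^{-1/2})$. If it fails, then in the example $B/s$ stays below a negative constant along a subsequence, with probability tending to 1. For $d\ge5$ we have $n^{1/2}r_n^2\ge n^{1/2-2/d}\to\infty$. The corollary thus follows from the two propositions.

\section{Reciprocal pairs}\label{sec:reciprocal}

\subsection{Root-$n$ estimation in every dimension}

Hold the covariates and the neighbor lists fixed for the moment. The indicator $I_{ij}$ of $\{C_{ij}<M,\ C_{ji}<M\}$ is symmetric in $i$ and $j$, and it involves neither $Z_i$ nor $Z_j$. The two orientations of a reciprocal pair therefore contribute to $mB$ an expected amount
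\begin{equation}\label{eq:swap}
\EE\big\{[Z_i(1-Z_j)-Z_j(1-Z_i)]\,I_{ij}\Delta_{ij}\big\}
=[e(X_i)-e(X_j)]\,\Delta_{ij}\,\EE I_{ij}.
\end{equation}
No derivative of $f$ or of $\mu_0$ appears. In actuality the lists depend on the treatments, through $\hat\beta$, $\hat\delta$ and $\hat A$. Only polynomially many systems of lists can arise, however, and the proof treats them all simultaneously.

\begin{prop}\label{prop:recip}
Let $\mu_0$ be H\"older continuous on $\cX$ with any positive exponent. Suppose that $\hat\beta-\beta=O_P(n^{-1/2})$ and that $\delta_n\le n^{-1/2}(\log n)^{a}$ for some constant $a$. Let $\cP$ consist of all reciprocal pairs.
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi}.}
\item The number of pairs satisfies
\[
\frac m{Mn_1}\ \ge\ 1-\binom{2M}M4^{-M}-o_P(1).
\]
\item $\cP$ has regular noise and $B=o_P(n^{-1/2})$. Hence $(\hat\tau-\tau_\cP)/s$ tends in distribution to $\mathrm N(0,1)$.
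\item If $M\to\infty$, then in probability $\tau_\cP\to\tau$ and
\begin{equation}\label{eq:V}
ns^2\to\frac1{\PP(Z=1)^2}\,\EE\Big[e(X)\sigma_1^2(X)+\frac{e(X)^2}{1-e(X)}\sigma_0^2(X)\Big].
\end{equation}
\end{enumerate}
\end{prop}

Units near the boundary of $\cX$ need no special handling here. In the limit, at least half of the pairs survive when $M=1$, and in general the fraction lost is at most $(\pi M)^{-1/2}$. The right side of \eqref{eq:V} is the nonparametric bound of \citet{Hahn98} for $\tau$, less its term for variation in $\mu_1-\mu_0$. When the effect is constant that term vanishes and $\tau_\cP=\tau$, so the bound is attained.

For a comparison, take $M=1$, $d\ge3$ and a width of order $[(\log n)/n]^{1/2}$, the order that \citet{Hansen23} recommends. The ordinary pairs then have bias of order $(n\log n)^{-1/(d-1)}$. With eleven covariates this is about $n^{-1/10}$. The reciprocal pairs among them have bias $o_P(n^{-1/2})$.

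\subsection{A standard error}

Inference does not call for estimates of $\sigma_0^2$ and $\sigma_1^2$. For $p=(i,j)\in\cP$ write $D_p=Y_i-Y_j$. Write $p\sim q$ if pairs $p$ and $q$ share a unit, including the case $p=q$. Summing over ordered couples, put
\[
\hat s^2=\frac1{m^2}\sum_{p\sim q}(D_p-\hat\tau)(D_q-\hat\tau).
\]

\begin{prop}\label{prop:se}
Under the conditions of Proposition~\ref{prop:recip}, $\hat s^2/s^2\ge1-o_P(1)$. If $\mu_1-\mu_0$ is constant, then $\hat s^2/s^2\to1$ in probability.
\end{prop}

Wald intervals based on $\hat s$ are accordingly asymptotically valid for $\tau_\cP$, and asymptotically exact under a constant effect. They need no adjustment for estimation of the score.

\appendix

\section{Notation for the proofs}

Constants $c,C>0$ do not depend on $n$ and may change from line to line. ``With high probability'' means with probability tending to 1. Write $r=r_n$, $h=h_n$, $e_l=e(X_l)$, $\lambda_l=e_l/(1-e_l)$ and
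\[
k=\lceil\log^2n\rceil,\qquad \rho=r\log^2n .
\]
By A1 and A2, $e$ is bounded away from 0 and 1.

For $\theta=(A,b)$, form neighbor lists using the distance $\|\cdot\|_A$ and the caliper $|b'(X_i-X_j)|\le h$. The actual lists correspond to $\hat\theta=(\hat A,h\hat\beta/\hat\delta)$, which tends in probability to $(I,u)$. Choose $\eta_n\to0$ such that, with high probability, $\hat\theta$ belongs to
\[
\Theta_n=\{(A,b):A=A',\ |A-I|\le\eta_n,\ |b-u|\le\eta_n\}.
\]
Expectations of $\theta$-dependent quantities are computed at fixed $\theta$, and $\hat\theta$ is substituted afterwards. Call $(i,j)$ \emph{listed} if $j$ is among the first $k$ neighbors of $i$, and \emph{mutually listed} if $(j,i)$ is listed as well.

\section{Supporting lemmas}

Part (a) of the first lemma adapts the cone argument of \citet{Stone77} to calipers.

\begin{lemma}\label{lem:geom}
Fix $N\ge2$ distinct points.
(a) For every $\theta\in\Theta_n$ and $\ell\ge1$, a point is among the first $\ell$ neighbors of at most $C\ell$ others.
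(b) $\Theta_n$ can be divided into at most $N^C$ classes, within each of which all neighbor relations and distance comparisons are constant.
\end{lemma}

\begin{proof}
(a) Cover $\Re^d$ by boundedly many cones with apex $x_j$, such that any two directions in a cone make an angle below $60^\circ$ in the geometry of $A$. Split each cone according to the sign of $b'(x-x_j)$. Suppose $t$ points in one piece have $j$ among their first $\ell$ neighbors, and let $i$ be the farthest of them from $j$. Their values of $b'x$ lie in an interval of length $h$, so the other $t-1$ are neighbors of $i$. By the angle condition they are strictly closer to $i$ than $j$ is. Hence $t\le\ell$.

(b) The relations and comparisons are determined by the signs of $O(N^3)$ affine functions of $\theta$. Since $\theta$ has fixed dimension, the number of sign patterns is polynomial in $N$.
\end{proof}

\begin{lemma}\label{lem:local}
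The following hold with high probability, simultaneously for all $\theta\in\Theta_n$.
(a) Every ordinary pair is listed, every reciprocal pair is mutually listed, and no unit belongs to more than $Ck$ pairs.
(b) For a given compact $\cK$ in the interior of $\cX$, every treated unit in $\cK$ has $M$ matches, and every ordinary pair with a member in $\cK$ has length at most $\rho$.
The probability that (a) fails is smaller than any power of $n$.
\end{lemma}

\begin{proof}
(a) Condition on the covariates. A given set of $k$ units contains fewer than $M$ controls with probability at most $e^{-ck}$. By Lemma~\ref{lem:geom}(b), at most $n^C$ sets occur as the first $k$ neighbors of some unit. Outside an event of probability $n^Ce^{-ck}$, therefore, $C_{ij}<M$ implies that $(i,j)$ is listed. Lemma~\ref{lem:geom}(a) then bounds the number of pairs per unit.

(b) Consider the sets
\[
G(x,b)=\{y:|y-x|\le\rho/8,\ 0\le b'(y-x)\le h\},
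\]
with $x$ within $\rho$ of $\cK$ and $1/2\le|b|\le2$. Each has volume at least $c\rho^{d-1}\min(\rho,h)\ge c(M/n)\log^2n$. Note that $\min(\rho,h)\ge c/n$. By rounding $x$ and $b$ to a grid of mesh $n^{-2}$ and shrinking, we find inside each set a member of a fixed family of $n^C$ sets of comparable volume. Chernoff's bound and a union bound show that with high probability every $G(x,b)$ contains $M$ controls.

Taking $x=X_i$ proves the claims for treated units in $\cK$. Now suppose a control $j$ in $\cK$ is a neighbor of $i$, with $|X_i-X_j|>\rho$. Let $x$ lie on the segment between them, at distance $\rho/2$ from $X_j$. One of $G(x,b)$ and $G(x,-b)$ lies within the caliper of $i$, and all its points are closer to $i$ than $j$ is. So $C_{ij}\ge M$.
\end{proof}

We use the inequality of \citet{McD89}. If changing the $l$th of several independent arguments changes $S$ by at most $c_l$, then $\PP(|S-\EE S|>t)\le2\exp(-2t^2/\sum_lc_l^2)$.

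\begin{lemma}\label{lem:unif}
(a) Fix the covariates $\mathbf X$. Let $S(\theta)$ be a function of the treatments that depends on $\theta$ only through the lists. Suppose $\sum_lc_l^2\le v_n$ for every $\theta\in\Theta_n$, with $v_n$ nonrandom. Then
\[
\sup_{\Theta_n}|S-\EE(S\mid\mathbf X)|=O_P[(v_n\log n)^{1/2}].
\]
(b) Let $|g|\le a_n$. Let $S(\theta)$ be the sum of $g(X_i,X_j)$ over the listed ordinary pairs, or over the mutually listed reciprocal pairs. Then
\[
\sup_{\Theta_n}|S-\EE S|=O_P[a_nk^2(n\log n)^{1/2}].
\]
\end{lemma}

\begin{proof}
Part (a) follows from McDiarmid's inequality and Lemma~\ref{lem:geom}(b).

For (b), consider deleting a unit $l$. The status of a pair can change only if $l$ is a member, or if $l$ precedes one member among the first $k+1$ neighbors of the other. By Lemma~\ref{lem:geom}(a), at most $Ck^2$ pairs are affected. Replacing one observation thus changes $S$ by at most $Ca_nk^2$.

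Let $S'$ be computed from an independent second sample. Jensen's inequality gives $\EE\sup|S-\EE S|\le\EE\sup|S-S'|$. The joint law is unchanged if the $l$th observations of the two samples are exchanged according to independent fair coins. Condition on the $2n$ observations. Then $S(\theta)-S'(\theta)$ is a function of the coins with mean zero and differences bounded by $Ca_nk^2$. By Lemma~\ref{lem:geom}(b), at most $(2n)^C$ such functions arise as $\theta$ varies. Their expected maximum is at most $Ca_nk^2(n\log n)^{1/2}$.
\end{proof}

Let $T_l$ count the treated units among the first $k$ neighbors of $l$ that are preceded by fewer than $M$ controls. Let $\zeta$ be the largest value of $|e_i-e_j|$ over neighbors $i,j$.

\begin{lemma}\label{lem:noise}
At $\hat\theta$,
\begin{equation}\label{eq:T}
\sum_l(T_l/M-\lambda_l)_+^2\le Cn(M^{-1}+\zeta^2)+o_P(n).
\end{equation}
Any set of ordinary pairs that is determined by the covariates and treatments, and has $m\ge cnM$ with high probability, has regular noise.
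\end{lemma}

\begin{proof}
Fix $\theta$ and the covariates. Let $e_l^+$ be the largest propensity among $l$ and its neighbors. Then $T_l$ is stochastically dominated by a negative binomial variable with mean $Me_l^+/(1-e_l^+)$ and variance at most $CM$. So the left side of \eqref{eq:T} has conditional mean at most $Cn(M^{-1}+\zeta^2)$. Changing one treatment affects at most $Ck$ terms, each bounded by $k^2$. Lemma~\ref{lem:unif}(a) gives \eqref{eq:T}. In particular $\sum_lT_l\le CnM$ with high probability.

Order the $K_j$ partners of a control $j$ by the position that $j$ holds on their lists. By Lemma~\ref{lem:geom}(a), the $t$th of these positions is at least $t/C$, so their sum is at least $cK_j^2$. By Lemma~\ref{lem:local}(a), a treated unit $i$ has its matches in positions at most $T_i+M$, and it has at most $M$ of them. Hence, with high probability,
\[
\frac{m^2}n\le\sum_lK_l^2\le nM^2+CM\sum_i(T_i+M)\le CnM^2 .
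\]
This bounds $n^{1/2}s$ above and below. Finally, $m(\hat\tau-\tau_\cP-B)=\sum_l(2Z_l-1)K_l\epsilon_l$. Its terms are conditionally independent and centered. Lyapunov's condition holds because $\sum K_l^4/(\sum K_l^2)^2\le Ck^2/n$.
\end{proof}

\section{Proofs for Section~\ref{sec:ordinary}}

We first record some facts about \eqref{eq:W}, all uniform for $x$ in an interior compact set. The variable $y=nf_0(x)V_n(|W|)$ has density $H_M(y)/M$. Here $H_M$ is the survival function of a Gamma variable $\Gamma_M$ with shape $M$ and scale 1, and each moment of $\Gamma_M/M$ is bounded in $M$.

Since $V_n(t)\asymp t^{d-1}\min(t,h)$, the ratio $nV_n(t)/M$ lies, up to constant factors, between $(t/r)^{d-1}$ and $(t/r)^d$. Therefore
\begin{equation}\label{eq:size}
|W|\le Cr(1+y/M),\qquad \EE|W|^2\asymp r^2 .
\end{equation}
Given $|W|=t$, the direction of $W$ is uniform on the band $|u'w|\le h/t$ of the unit sphere. The conditional second moment of a coordinate orthogonal to $u$ is thus at least $t^2/d$, and it increases with $t$. Also $|W|=V_n^{-1}[y/(nf_0)]$ decreases in $f_0$ for fixed $y$. It follows that
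\begin{equation}\label{eq:omega}
\omega\asymp r^2,\qquad \omega_1\le Cr^2,\qquad d\omega/df_0\le0 .
\end{equation}
The derivative exists by differentiation of \eqref{eq:W} under the integral sign.

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
By Lemma~\ref{lem:local}(b), $m/(nM)\to\int_\cK f_1$ in probability. The noise is regular by Lemma~\ref{lem:noise}.

Let $S(\theta)$ be the sum, over listed ordinary pairs, of
\[
g(x,x')=[\mu_0(x')-\mu_0(x)]\,1\{x\in\cK,\ |x'-x|\le\rho\}.
\]
With high probability $mB=-S(\hat\theta)$. Since $|g|\le C\rho$ and $\rho$ is polynomially small, Lemma~\ref{lem:unif}(b) gives $\sup|S-\EE S|=o_P(n^{1/2})$. It remains to show that, uniformly on $\Theta_n$,
\begin{equation}\label{eq:mean}
\EE S(\theta)=nM\int_\cK f_1\tr(\Omega_nQ)+o(nMr^2).
\end{equation}

By Lemma~\ref{lem:local}(a), dropping the requirement that pairs be listed changes the mean by less than any power of $n$. Put
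\[
D(v)=\{y:\|y\|_A<\|v\|_A,\ |b'y|\le h\},\qquad F_x(v)=\int_{D(v)}f_0(x+y)\,dy .
\]
The mean then equals $n\int_\cK f_1(x)J(x)\,dx$, where
\[
J(x)=(n-1)\int[\mu_0(x+v)-\mu_0(x)]\,f_0(x+v)\,\PP\{\mathrm{Bin}[n-2,F_x(v)]<M\}\,dv .
\]
The integral is over $|v|\le\rho$, $|b'v|\le h$. This region and the binomial probability are both invariant under $v\mapsto-v$. We may therefore replace $[\mu_0(x+v)-\mu_0(x)]f_0(x+v)$ by its even part. By Taylor's theorem that part is
\[
f_0(x)\,v'Q(x)v+o(|v|^2),
\]
uniformly on $\cK$.

The region of integration has volume at most $(\log n)^C/n$, and $F_x(v)$ obeys the same bound. Poisson approximation replaces the binomial probability by $H_M[(n-2)F_x(v)]$, with error at most $nF_x(v)^2$. The resulting change in $J$ is $o(r^2)$.

Now substitute $v=Uw$, with $U=I-u(b-u)'/(b'u)$. Then $b'v=u'w$, and $U\to I$ uniformly on $\Theta_n$. Moreover $V_n(\alpha t)\le\alpha^dV_n(t)$ for $\alpha\ge1$. So, uniformly,
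\[
(n-2)F_x(Uw)=[1+o(1)]\,nf_0(x)V_n(|w|),\qquad v'Qv=w'Qw+o(|w|^2).
\]
The moment bounds for $\Gamma_M/M$ give, for $0<\varepsilon<1/2$,
\[
\int_0^\infty\big\{H_M[(1-\varepsilon)y]-H_M[(1+\varepsilon)y]\big\}(1+y/M)^2\,dy\le C\varepsilon M .
\]
In view of \eqref{eq:size}, removing the factor $1+o(1)$ from the argument of $H_M$ costs $o(Mr^2)$. So does extending the integral to $|Uw|>\rho$, where $y\ge cM\log^2n$. Thus $J(x)=M\tr[\Omega_n(x)Q(x)]+o(Mr^2)$, which proves \eqref{eq:mean}.

For the last assertion, let $\mu_0$ be constant outside an interior compact set $\cK_0$. Take an interior compact $\cK$ that contains a neighborhood of $\cK_0$. A pair with $\Delta_{ij}\ne0$ has a member in $\cK_0$. By Lemma~\ref{lem:local}(b), with high probability every such pair has $X_i\in\cK$. The sum $mB$ is therefore the one just analyzed. Applying the same lemma to compact sets that exhaust the interior gives $m/(nM)\to\PP(Z=1)$, and the noise is again regular.
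\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\cX=[0,2\pi]^d$, $f(x)\propto2-\cos Lx_2$ for an integer $L\ge3$, and $\operatorname{logit}e(x)=x_1$. Let the errors be standard Normal. Let $\chi\ge0$ be a nonzero smooth function of the coordinates other than $x_2$, with compact support in $(0,2\pi)^{d-1}$. Put
\[
\mu_0(x)=\mu_1(x)=\chi\cdot(1-\cos Lx_2)^2\,1\{2\pi/L\le x_2\le2\pi-2\pi/L\}.
\]
This function is twice continuously differentiable and has compact support in the interior. The covariance of $X$ is diagonal, with entries bounded above and below uniformly in $L$. Standardizing the axes therefore affects the following estimates only by bounded factors. The densities $f_0$ and $f_1$ are also bounded above and below uniformly in $L$, so the constants in \eqref{eq:omega} do not depend on $L$.

The first axis contributes at most $Cr^2$ to $|b_n|$, because $\partial_1\mu_0$, $\partial_1^2\mu_0$ and $\partial_1\log f_0$ are bounded uniformly in $L$. By \eqref{eq:parts}, axes $a\ge3$ contribute nothing. On the support of $\mu_0$,
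\[
\partial_2\mu_0\,\partial_2\log f=2L^2\chi\,\frac{(1-\cos Lx_2)\s in^2Lx_2}{2-\cos Lx_2}\ge0 ,
\]
and this has integral at least $cL^2$. By \eqref{eq:parts} and \eqref{eq:omega}, the second axis contributes at least $cL^2r^2$. Fix $L$ so large that $cL^2\ge2C$.
\end{proof}

\section{Proofs for Section~\ref{sec:reciprocal}}

Let $\alpha\in(0,1]$ be a H\"older exponent of $\mu_0$.

\begin{lemma}\label{lem:short}
For any distinct covariate values in $\cX$ and any $\theta\in\Theta_n$,
\[
\sum_{(i,j)\ \mathrm{listed}}\big(|\Delta_{ij}|+\Delta_{ij}^2\big)\le Ck^2nr^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Put $t=r^{1/2}$. Divide $\cX$ into cells of diameter at most $t/2$, on each of which $b'x$ varies by at most $h$. This can be done with at most
\[
C/[t^{d-1}\min(t,h)]\le Cn(r/t)^{d-1}\le Cnr^{1/2}
\]
cells. A unit whose cell holds more than $k$ units has $k$ neighbors that precede every unit at distance greater than $t$. Hence at most $Ck^2nr^{1/2}$ listed pairs are longer than $t$. The remaining listed pairs number at most $nk$, and each has $|\Delta_{ij}|\le Ct^\alpha$.
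\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recip}]
\emph{Part i.} Fix an interior compact $\cK$. Let $S(\theta)$ count the mutually listed reciprocal pairs with $X_i\in\cK$ and length at most $\rho$. Then $m\ge S(\hat\theta)$, and $\sup|S-\EE S|=o_P(n)$ by Lemma~\ref{lem:unif}(b).

Compute $\EE S$ as in the preceding appendix. For a treated unit at $x$ and a control at $x+v$, we now require fewer than $M$ other controls in each of $x+D(v)$ and $x+v+D(v)$. The two counts may be jointly replaced by Poisson counts, with error at most $(\log n)^C/n$. The two regions have equal volume, so both counts have mean $[1+o(1)]y$, where $y=nf_0(x)V_n(|w|)$.

Both events are decreasing in the Poisson count of the regions' intersection. Given that count they are independent. They are therefore positively correlated, and their joint probability is at least the product of their probabilities. Uniformly on $\Theta_n$,
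\[
\EE S\ge n\int_\cK f_1\cdot\Big[\int_0^\infty H_M(y)^2\,dy-o(M)\Big].
\]
With $\Gamma_M'$ an independent copy of $\Gamma_M$, the formula for the Gamma mean difference gives
\[
\int_0^\infty H_M^2=\EE\min(\Gamma_M,\Gamma_M')=M-\tfrac12\EE|\Gamma_M-\Gamma'_M|=M\Big[1-\binom{2M}M4^{-M}\Big].
\]
Let $\cK$ increase to the interior of $\cX$.

\emph{Part ii.} The noise is regular by part i and Lemma~\ref{lem:noise}. Now let
\[
S(\theta)=\sum_{(i,j)\ \mathrm{mutually\ listed}}Z_i(1-Z_j)\,I_{ij}\,\Delta_{ij}.
\]
By Lemma~\ref{lem:local}(a), $mB=S(\hat\theta)$ with high probability. Each treatment indicator enters at most $Ck^2$ terms, and each term involves at most $2k$ indicators. By Cauchy--Schwarz and Lemma~\ref{lem:short}, the bounded differences satisfy
\[
\sum_lc_l^2\le Ck^3\sum_{\mathrm{listed}}\Delta_{ij}^2\le Ck^5nr^{\alpha/2}.
\]
Since $r$ is polynomially small, Lemma~\ref{lem:unif}(a) gives $\sup|S-\EE(S\mid\mathbf X)|=o_P(n^{1/2})$.

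At any fixed $\theta$, \eqref{eq:swap} and Lemma~\ref{lem:short} give
\[
|\EE(S\mid\mathbf X)|\le C\zeta k^2nr^{\alpha/2}.
\]
At $\hat\theta$, neighbors satisfy $|\beta'(X_i-X_j)|\le\hat\delta+|\hat\beta-\beta|\operatorname{diam}\cX$. Hence
\begin{equation}\label{eq:zeta}
\zeta=O_P\big[n^{-1/2}(\log n)^C\big].
\end{equation}
The conditional mean at $\hat\theta$ is thus also $o_P(n^{1/2})$. Dividing by $m\ge cn$ gives $B=o_P(n^{-1/2})$.

\emph{Part iii.} Treated units have $K_i\le M$. When $M\to\infty$, part i gives $\sum_{Z_i=1}(1-K_i/M)=o_P(n)$. The law of large numbers then yields $\tau_\cP\to\tau$ and
\[
\frac1n\sum_{Z_i=1}(K_i/M)^2\sigma_1^2(X_i)\to\EE\big[e(X)\sigma_1^2(X)\big].
\]

With high probability every control has $K_j\le T_j$, by reciprocity and Lemma~\ref{lem:local}(a). So \eqref{eq:T} and \eqref{eq:zeta} give $\sum_{Z_j=0}(K_j/M-\lambda_j)_+^2=o_P(n)$. On the other hand,
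\[
\sum_{Z_j=0}(K_j/M-\lambda_j)=\frac mM-\sum_{Z_j=0}\lambda_j=o_P(n),
\]
because both terms on the right are $n\PP(Z=1)+o_P(n)$. The negative parts of $K_j/M-\lambda_j$ therefore sum to $o_P(n)$, and they are bounded. Consequently $\sum_{Z_j=0}(K_j/M-\lambda_j)^2=o_P(n)$, and
\[
\frac1n\sum_{Z_j=0}(K_j/M)^2\sigma_0^2(X_j)\to\EE\Big[\frac{e(X)^2}{1-e(X)}\sigma_0^2(X)\Big].
\]
Together with $m/(nM)\to\PP(Z=1)$, these limits give \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:se}]
Work on the event of Lemma~\ref{lem:local}(a), on which each pair meets at most $Ck$ others. Since $\hat\tau-\tau_\cP=O_P(n^{-1/2})$, replacing $\hat\tau$ by $\tau_\cP$ changes $m^2\hat s^2$ by $o_P(n)$.

Condition on the covariates and treatments. The resulting sum has at most $Cnk^2$ terms. By A3 each has bounded variance, and each is independent of all but $Ck^2$ others. By Chebyshev's inequality the sum is within $o_P(n)$ of its conditional mean.

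Put $t_i=(\mu_1-\mu_0)(X_i)-\tau_\cP$. For $p=(i,j)$, the conditional mean of $D_p-\tau_\cP$ is $t_i+\Delta_{ij}$. The conditional covariances of the $D_p$ sum to $m^2s^2$. By Lemma~\ref{lem:short}, the terms involving a $\Delta_{ij}$ total $o(n)$. Hence
\[
m^2\hat s^2=m^2s^2+\sum_{Z_i=1}(K_i^2-K_i)\,t_i^2+\sum_{Z_j=0}\Big(\sum_{i:(i,j)\in\cP}t_i\Big)^2+o_P(n).
\]
Both sums are nonnegative, and both vanish when the effect is constant. Since $m^2s^2\ge cn$ with high probability, the proposition follows.
\end{proof}

\end{document}
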